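\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand\x{{\bm{x}}}
\newcommand\y{{\bm{y}}}
\renewcommand\k{{\bm{k}}}
\newcommand\q{{\bm{q}}}
\newcommand\n{{\bm{n}}}
\renewcommand\b{{\bm{b}}}
\newcommand\F{{\bm{F}}}
\newcommand\+{\dagger}
\newcommand\E{\mathcal{E}}
\newcommand\h{\mathrm{h}}
\renewcommand\l{\mathrm{l}}

\begin{document}

\title{Super Efimov effect for arbitrary three-body systems in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider three particles of arbitrary masses in two dimensions whose pairs interact by short-range potentials without binding. The potentials may be anisotropic, nonlocal, and of either sign. We prove that the number of bound states below the energy $-\kappa^2$ is $\pi^{-1}\sum_a\gamma_a\ln\ln(1/\kappa)+O(1)$. Here $\gamma_a^2$ are the positive eigenvalues of an explicit matrix that depends only on the masses and the two-body resonances. The critical mass ratios 2.41421 and 4.03404 predicted by Moroz and Nishida follow as special cases. More generally, a particle 3 in $p$-wave resonance with particles 1 and 2 produces infinitely many states exactly when $(m_1-m_3)(m_2-m_3)>2m_3^2$. If all three pairs are resonant, there is no critical mass ratio and the largest exponent is at least $4/3$. By renormalization group and semiclassical methods, we also find a four-body super Efimov effect below the three-body critical mass ratio, and the crossover from the Born-Oppenheimer spectrum to the super Efimov spectrum.
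\end{abstract}

\maketitle

\section{Introduction}
Resonant short-range forces can bind three particles in infinitely many states whose scaling is insensitive to the form of the forces. The prototype is the Efimov effect in three dimensions~\cite{Efimov}, where the asymptotic number of states is known rigorously for all masses~\cite{Yafaev,Sobolev}. In two dimensions, local potentials without two-body bound states produce no such tower among bosons or distinguishable particles~\cite{Barth}.

A $p$-wave resonance changes this picture. Nishida, Moroz, and Son predicted that three identical fermions form the super Efimov spectrum
\begin{align}\label{eq:super}
 E_n\propto\exp\bigl(-2e^{\pi n/\gamma+\theta}\bigr)
\end{align}
with $\gamma=4/3$~\cite{NMS}. Hyperspherical studies followed~\cite{Volosniev,Gao}, and Gridnev proved the leading term of the number of states for attractive central potentials~\cite{Gridnev} (see also Ref.~\cite{Tamura}). Moroz and Nishida used the renormalization group to extend Eq.~(\ref{eq:super}) to two identical particles and a third one, where it requires a sufficiently large mass ratio~\cite{MN}. Scaling laws found later involve a three-body resonance~\cite{Semisuper}, mixed dimensions~\cite{ZhangYu}, or modified dispersions~\cite{SunZhang}. To our knowledge, the mass-imbalanced prediction has not been proved, and no criterion is available for a general three-body system.

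\begin{table}[b]
\caption{Conditions for infinitely many three-body bound states with isotropic potentials and no $s$-wave resonance. Two resonant pairs share particle 3. The two numerical ratios were predicted in Ref.~\cite{MN}.\label{tab:criteria}}
\begin{ruledtabular}
\begin{tabular}{cll}
Resonant pairs & Particles 1, 2 & Condition\\\hline
0 or 1 & any & never\\
2 & identical bosons & $m_1/m_3>4.03404$\\
2 & identical fermions & $m_1/m_3>2.41421$\\
2 & distinguishable & Eq.~(\ref{eq:criterion})\\
3 & identical fermions & always\\
3 & distinguishable & always
\end{tabular}
\end{ruledtabular}
\end{table}

In this article, we obtain such a criterion and prove a counting formula with a bounded remainder, Eq.~(\ref{eq:main}). It holds for all masses, all statistics, and every type of two-body threshold behavior. Some consequences are collected in Table~\ref{tab:criteria}. The reduction to a Faddeev-type integral operator follows Refs.~\cite{Yafaev,Sobolev,Gridnev}, and its limiting kernel extends that of the leading-logarithm approximation~\cite{Levinsen,NMS,MN}. The new steps are to include the $s$-wave channels, which compete with the $p$-wave attraction at leading order, and to bound all other terms by a quantity integrable in $\ln\ln(1/\kappa)$.

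We describe the two-body input in Sec.~\ref{sec:two}. The counting formula is derived and applied in Secs.~\ref{sec:three} and \ref{sec:ratios}, with the error estimate given in the Appendix. These parts are rigorous. Sections~\ref{sec:four} and \ref{sec:BO} take up two questions left open in Ref.~\cite{MN}, the four-body flow and the fate of the Born-Oppenheimer spectrum. They use renormalization group and semiclassical methods and are not claimed as theorems. We conclude in Sec.~\ref{sec:summary}.

\section{Low-energy two-body scattering}\label{sec:two}
We set $\hbar=1$ and $M=m_1+m_2+m_3$, and label each pair by the particle it does not contain. For a cyclic permutation $(i,j,l)$, let $\x_i\propto\bm r_j-\bm r_l$ and $\y_i$ be the Jacobi coordinates, with conjugate momenta $\k_i$ and $\q_i$. They are scaled so that the center-of-mass Hamiltonian is
\begin{align}
 H=H_0+V_1+V_2+V_3,\qquad H_0=\k_i^2+\q_i^2 .
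\end{align}
The masses then enter through the angles of an acute triangle,
\begin{align}
 \tan\phi_l=\sqrt{\frac{m_lM}{m_im_j}},\qquad \phi_1+\phi_2+\phi_3=\pi .
\end{align}
With $c_{ij}=c_{ji}=\cos\phi_l$ and $\sigma_{ij}=-\sigma_{ji}=\sin\phi_l$, we have for all $i\neq j$
\begin{align}\label{eq:rotation}
 \k_j=-c_{ij}\k_i-\sigma_{ij}\q_i,\qquad \q_j=\sigma_{ij}\k_i-c_{ij}\q_i .
\end{align}

Each $V_i$ is a self-adjoint operator acting on $\x_i$. We make only two assumptions:
\begin{itemize}
\item[(a)] $W_i=(1+x)^aV_i(1+x)^a$ is bounded for some $a>3$.
\item[(b)] $h_i=-\nabla^2+V_i\geq0$.
\end{itemize}
Assumption (a) admits bounded local potentials decaying as $r^{-6-\epsilon}$, as well as separable ones. Assumption (b) places the three-body threshold at zero energy. For identical particles, the part of $V_i$ with the forbidden parity is set to zero. A local potential at a $p$-wave resonance between distinguishable particles also binds a deeper nodeless dimer. Such dimers are to be lifted by adding to $V_i$ a multiple of their projector. This preserves (a) and all two-body scattering data, and amounts to neglecting decay into deep dimers.

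As shown below, bounded solutions of $h_i\psi=0$ behave as
\begin{align}\label{eq:zero}
 \psi=\alpha+\frac{\b\cdot\x}{x^2}+o(1/x).
\end{align}
Let $\E_i\subset\mathbb C^2$ be the space of vectors $\b$ that occur with $\alpha=0$. It is $\mathbb C^2$ at an isotropic $p$-wave resonance and $\{0\}$ off resonance. We set $\eta_i=0$ if a solution with $\alpha\neq0$ exists, that is, at an $s$-wave resonance or without $s$-wave interaction. Otherwise we set $\eta_i=1$.

We now expand the two-body problem at threshold, in the spirit of Ref.~\cite{Jensen}, and drop the pair index. Write $V=A^\+JA$ with $A=|W|^{1/2}(1+x)^{-a}$ and $J=\operatorname{sgn}W$, where $\operatorname{sgn}0=1$. By (a), the vector $u(\k)=Ae^{i\k\cdot\x}/(2\pi)\in L^2$ is bounded together with its first two derivatives. The Fourier transform of $A^\+v$ is the form factor $\chi_v(\k)=\langle u(\k),v\rangle$. The $T$-matrix at energy $-p^2$ is $A^\+D(p)^{-1}A$ with
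\begin{align}
 D(p)=J+\int\!d\k\,\frac{u(\k)u(\k)^\+}{k^2+p^2}.
\end{align}
This operator is $J$ plus a compact operator and tends to $J$ as $p\to\infty$. Its null vectors correspond to those of $h+p^2$, so that it is invertible for $p>0$.

Put $s=\ln(1/p)$ and $u_0=u(\bm0)$. A Taylor expansion in the region $k<1$ gives
\begin{align}\label{eq:D1}
 D(p)=D_0+2\pi s\,u_0u_0^\++O(p^2s).
\end{align}
For $v,v'\perp u_0$ we have $\chi_v=\b_v\cdot\k+O(k^2)$ and
\begin{align}\label{eq:D2}
 \langle v,[D(p)-D_0]v'\rangle&=-p^2\!\int\!d\k\,\frac{\chi_v^*\chi_{v'}}{k^2(k^2+p^2)}\notag\\
 &=-p^2\bigl[\pi s\,\b_v^\+\b_{v'}+O(1)\bigr].
\end{align}

Let $Z$ be the finite-dimensional space of vectors $z\perp u_0$ such that $D_0z=\beta u_0$ for some $\beta$. Let $Z_1\subset Z$ be the subspace with $D_0z=0$, and $Z_2\subset Z_1$ the subspace with $\b_z=0$. For $z\in Z$, the function
\begin{align}\label{eq:psi}
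 \psi=\frac{\beta}{2\pi}-(-\nabla^2)^{-1}A^\+z
\end{align}
obeys $A\psi=Jz$ and hence $h\psi=0$. Its multipole expansion is Eq.~(\ref{eq:zero}) with $\alpha=\beta/(2\pi)$ and $\b=-i\b_z$. Conversely, a bounded solution obeys $\nabla^2\psi=A^\+z$ with $z=JA\psi$. Boundedness forces $z\perp u_0$, and Liouville's theorem then gives Eq.~(\ref{eq:psi}) with $z\in Z$. Therefore $z\mapsto\b_z$ identifies $Z_1\ominus Z_2$ with $\E$, and $\eta=1$ exactly when $u_0\neq0$ and $Z=Z_1$.

\begin{table*}[t]
\caption{Two-body channels. Type I is present if $u_0\neq0$, with $v_0=u_0/\|u_0\|^2$. Type II is present if $Z\neq Z_1$, with $z_*\in Z\ominus Z_1$ fixed by $D_0z_*=u_0$. Type III is parametrized by $\b\in\E$.\label{tab:channels}}
\begin{ruledtabular}
\begin{tabular}{llcccc}
Type & Meaning & Vector $v$ & Scale $\lambda$ & Limit of $\lambda^2\langle v,D(p)v\rangle$ & $\chi_v(\k)$\\\hline
I & $s$-wave repulsion & $v_0$ & $(2\pi s)^{-1/2}$ & $+1$ & $1+O(k)$\\
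II & $s$-wave resonance & $v_0-2\pi s\,z_*$ & $(2\pi s)^{-1/2}$ & $-1$ & $1+O(sk)$\\
III & $p$-wave resonance & $Z_1\ominus Z_2$ & $(\pi p^2s)^{-1/2}$ & $-|\b|^2$ & $\b\cdot\k+O(k^2)$\\
IV & zero-energy bound state & $Z_2$ & $1/p$ & $-\int d\k\,|\chi_v|^2/k^4$ & $O(k^2)$\\
V & all other channels & $u_0^\perp\ominus Z$ & $1$ & $\langle v,D_0v\rangle$ & $O(k)$
\end{tabular}
\end{ruledtabular}
\end{table*}

The vectors in Table~\ref{tab:channels} span $L^2$. Let $B(p)$ be the change of basis to the scaled vectors $\lambda v$. Inserting them into Eqs.~(\ref{eq:D1}) and (\ref{eq:D2}) gives
\begin{align}\label{eq:Dinf}
 B^\+D(p)B=D_\infty+O(s^{-1/2}),
\end{align}
where $D_\infty$ is block diagonal with the blocks listed in the table. Indeed, before scaling, the elements I--II, I--V, and II--V are $O(1)$, the element III--IV is $O(p^2)$, and all other off-diagonal elements are $O(p^2s^2)$.

The operator $D_\infty$ is invertible. For type IV, $\chi_v\equiv0$ would imply $Jv=D_0v=0$. For type V, the compression of $D_0$ to $u_0^\perp$ is a self-adjoint Fredholm operator with null space $Z$.

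\section{Few-body spectrum}

\subsection{Three-body sector}\label{sec:three}
Let $N(\kappa)$ be the number of eigenvalues of $H$ below $-\kappa^2$. We consider the operator matrix
\begin{align}
 (D+K)_{ij}=J_i\delta_{ij}+A_i(H_0+\kappa^2)^{-1}A_j^\+ ,
\end{align}
which acts on three $L^2$-valued functions $f_i(\q)$. Its diagonal part $D$ multiplies by $D_i(p)$, where from now on $p=\sqrt{q^2+\kappa^2}$. By Eq.~(\ref{eq:rotation}), its off-diagonal part has the kernel
\begin{align}\label{eq:K}
 K_{ij}(\q,\q')=\frac{u_i(\k_i)u_j(\k_j)^\+}{\sigma^2\rho^2},
\end{align}
where $c=c_{ij}$, $\sigma=\sigma_{ij}$, and
\begin{align}
 \k_i=\frac{\q'+c\q}{\sigma},\quad \k_j=-\frac{\q+c\q'}{\sigma},\quad \rho^2=k_i^2+p^2 .
\end{align}
The operator $K$ is compact. It is Hilbert-Schmidt on $q,q'<\Lambda$, and the rest has norm $O(\Lambda^{-2})$ because $H_0\geq q^2$.

Since $D$ is indefinite, we count states by the spectral flow~\cite{Phillips,Pushnitski}. This is the net number of eigenvalues that enter $(0,\infty)$ along a norm-continuous path of self-adjoint Fredholm operators. We use four of its standard properties:
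\begin{itemize}
\item It vanishes around contractible loops.
\item It vanishes along paths whose null space has constant dimension.
\item It is nonnegative along nondecreasing paths.
\item Switching on a perturbation of rank $r$ gives a flow of magnitude at most $r$.
\end{itemize}
For invertible $D$ and compact $K$, let $\iota(D,K)$ be the flow of $D+\tau K$ from $\tau=0$ to $1$. The first two properties show that $\iota(B^\+DB,B^\+KB)=\iota(D,K)$ for invertible $B$.

Null vectors $f$ of $D+K$ correspond one-to-one to eigenfunctions $\Psi=-(H_0+\kappa^2)^{-1}\sum_iA_i^\+f_i$ of $H$ at energy $-\kappa^2$. They satisfy $\langle f,\partial_{\kappa^2}(D+K)f\rangle=-\|\Psi\|^2$. Each bound state therefore contributes $+1$ to the flow as $\kappa$ is lowered from infinity. The family $D+\tau K$ is invertible on the edges $\tau=0$ and $\kappa=\infty$, so that
\begin{align}\label{eq:BS}
 N(\kappa)=\iota(D,K).
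\end{align}

We fix a small $q_0$ and apply $B(p)$ for $q<q_0$. There we use the variables $s$ and $\n=\q/q$, with $d\q=p^2ds\,d\n$, and absorb a factor $p$ into the amplitudes. The kernel of $B^\+KB$ becomes
\begin{align}\label{eq:legs}
 \sigma^{-2}L_i^*L_j,\quad L_i=\frac{p}{\rho}\lambda\chi(\k_i),\quad L_j=\frac{p'}{\rho}\lambda'\chi(\k_j),
\end{align}
with $\lambda$ and $\chi$ taken from Table~\ref{tab:channels}. For $p'\ll p$, the kinematics reduce to
\begin{align}\label{eq:frozen}
 \k_i=\frac{cp}{\sigma}\n,\qquad \k_j=-\frac{p}{\sigma}\n,\qquad \rho=\frac{p}{|\sigma|}.
\end{align}
At leading order, only type III survives in $L_j$, and only types I--III survive in $L_i$. This defines a kernel $K_0$, which for $s<s'$ equals
\begin{align}\label{eq:K0}
 -\frac{X_{ij}\,\n\n^T}{\pi\sqrt{ss'}}\ \ (\text{III}),\qquad
 -\frac{Y_{ij}\,\n^T}{\pi\sqrt{2ss'}}\ \ (\text{I, II}).
\end{align}
The label gives the type of $L_i$, the values for $s>s'$ follow from self-adjointness, and
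\begin{align}
 X_{ij}=\frac{c_{ij}}{\sigma_{ij}^2},\qquad Y_{ij}=\frac1{\sigma_{ij}},\qquad X_{ii}=Y_{ii}=0 .
\end{align}

For $q\geq q_0$ we set $B=1$, $D_\infty=D(p)$, and $K_0=0$. Let $\omega=s^{-1/4}$ for $q<q_0$, and let $\omega$ be a small positive constant for $q\geq q_0$. We choose $q_0$ and this constant so that
\begin{align}\label{eq:omega}
 \|B^\+DB-D_\infty\|\leq\omega\leq\tfrac12\|D_\infty^{-1}\|^{-1}
\end{align}
at each $\q$. The Appendix proves that, for $q_0$ small enough and all $\kappa<q_0$,
\begin{align}\label{eq:estimate}
 B^\+(D+K)B=D_\infty+K_0+R+R_f,\quad -\omega\leq R\leq\omega,
\end{align}
where the rank of $R_f$ is bounded independently of $\kappa$. By Eq.~(\ref{eq:omega}), the segments joining $B^\+DB$ to $D_\infty\pm\omega$ consist of invertible operators. The properties of the spectral flow then give
\begin{align}\label{eq:sandwich}
 \iota(D_\infty-\omega,K_0)-C\leq N(\kappa)\leq\iota(D_\infty+\omega,K_0)+C .
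\end{align}

It remains to evaluate these bounds. Types IV and V and the region $q\geq q_0$ decouple and carry no flow. We pass to $t=\ln s$, which ranges from $t_0=O(1)$ to $T=\ln\ln(1/\kappa)$, and multiply the amplitudes by $\sqrt{2\pi s}$. We call them $\zeta_i^{\rm I},\zeta_i^{\rm II}\in\mathbb C$ and $\bm\zeta_i\in\E_i$, and denote the average over $\n$ by a bar. Define
\begin{align}
 \F_j(t)=\int_t^T\!dt'\,\overline{\bm\zeta_j}(t'),
\end{align}
and write $(X\F)_i=\sum_jX_{ij}\F_j$, and likewise for $Y$. The quadratic form of $-(D_\infty\pm\omega+K_0)$ is $\sum_i\int dt\,\overline{\mathcal Q_i}$ with
\begin{align}\label{eq:form}
 \mathcal Q_i&=(1\mp\omega)\bigl(|\bm\zeta_i|^2+|\zeta_i^{\rm II}|^2\bigr)-(1\pm\omega)|\zeta_i^{\rm I}|^2\notag\\
 &\quad+2\operatorname{Re}\bm\zeta_i^\+(1+\Xi)(X\F)_i\notag\\
 &\quad+2\sqrt2\operatorname{Re}\,(\zeta_i^{\rm I}+\zeta_i^{\rm II})^*\,\n\cdot(Y\F)_i .
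\end{align}
Here $\Xi=2\n\n^T-1$, which obeys $\overline\Xi=0$ and $\Xi^2=1$.

The block of $\zeta^{\rm I}$ stays negative definite when $K_0$ is multiplied by $\tau\in[0,1]$, and all other blocks are positive definite at $\tau=0$. Hence $\iota$ is the number of negative directions of the form after maximizing over $\zeta^{\rm I}$. This maximization yields $|(Y\F)_i|^2/(1\pm\omega)$. Minimizing over $\zeta_i^{\rm II}$ leaves the number unchanged and yields $-|(Y\F)_i|^2/(1\mp\omega)$. Together they give $[\eta_i+O(\omega)]|(Y\F)_i|^2$.

Next we write $\bm\zeta_i=-\F_i'+\tilde{\bm\zeta}_i$, where $\tilde{\bm\zeta}_i$ has zero average. The minimum over it lies at $\tilde{\bm\zeta}_i=-\Pi_i\Xi(X\F)_i/(1\mp\omega)$, with $\Pi_i$ the orthogonal projector on $\E_i$. The term $-2\operatorname{Re}\F'^\+X\F$ is a total derivative. It disappears if we impose $\F(t_0)=0$, which changes the count by at most six. We are left with
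\begin{align}\label{eq:ODE}
 \int_{t_0}^T\!dt\,\bigl\{(1\mp\omega)|\F'|^2-\F^\+[\Gamma+O(\omega)]\F\bigr\},
\end{align}
where $\F$ vanishes at both ends. The Hermitian matrix $\Gamma$ on $\E_1\oplus\E_2\oplus\E_3$ is defined by
\begin{align}\label{eq:Gamma}
 \F^\+\Gamma\F=\sum_{i=1}^3\Bigl[\,\overline{|\Pi_i\Xi(X\F)_i|^2}-\eta_i|(Y\F)_i|^2\Bigr].
\end{align}

We bound the $O(\omega)$ term by $\pm C\omega$, diagonalize $\Gamma$, and use $d\tilde t=dt/(1\mp\omega)$. Because $\omega=e^{-t/4}$, each eigenvalue $\gamma^2$ leads to an operator $-\partial_{\tilde t}^2-\gamma^2+O(e^{-\tilde t/4})$ on an interval of length $T+O(1)$. If $\gamma^2>0$, the Pr\"ufer angle of its zero-energy solution grows at the rate $\gamma+O(e^{-\tilde t/4})$. There are thus $\gamma T/\pi+O(1)$ negative eigenvalues. If $\gamma^2\leq0$, Bargmann's bound~\cite{Bargmann} limits their number to $C\int d\tilde t\,\tilde t\,e^{-\tilde t/4}=O(1)$. This proves our main result.

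\medskip
\noindent\textbf{Theorem.} \emph{Under assumptions} (a) \emph{and} (b), \emph{as} $\kappa\to0$,
\begin{align}\label{eq:main}
 N(\kappa)=\frac1\pi\sum_a\gamma_a\,\ln\ln\frac1\kappa+O(1),
\end{align}
\emph{where $\gamma_a^2$ runs over the positive eigenvalues of $\Gamma$, with multiplicity. In particular, $H$ has infinitely many negative eigenvalues if and only if $\Gamma$ has a positive one. If $H$ is invariant under rotations or permutations, the same holds in each symmetry sector with $\Gamma$ restricted to that sector.}
\medskip

The last statement holds because $D$, $K$, $B$, $K_0$, and $\omega$ respect these symmetries, so that Eq.~(\ref{eq:estimate}) can be compressed to a sector. In a sector with a single positive eigenvalue, the theorem reads $\ln\ln(1/|E_n|)=\pi n/\gamma+O(1)$.

The amplitudes $\F_i$ rotate as vectors, so that isotropic potentials produce towers only at angular momentum $\ell=\pm1$. Exchanging particles 1 and 2 sends $(\F_1,\F_2,\F_3)$ to $-(\F_2,\F_1,\F_3)$. Identical fermions thus have $\F_1=\F_2$, and identical bosons have $\F_1=-\F_2$ and $\F_3=0$.

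\subsection{Critical mass ratios}\label{sec:ratios}
If at most one pair is resonant, the first term of Eq.~(\ref{eq:Gamma}) vanishes and the number of bound states is finite. For isotropic resonances, this term is $|(X\F)_i|^2$ summed over the resonant pairs, and each eigenvalue below occurs once for $\ell=+1$ and once for $\ell=-1$.

\emph{Two resonant pairs.} Let particle 3 be resonant with particles 1 and 2, with $\eta_1=\eta_2=1$. Then
\begin{align}
 \F^\+\Gamma\F=\frac{\cos2\phi_3}{\sin^4\phi_3}|\F|^2-\eta_3\left|\frac{\F_1}{\sin\phi_2}-\frac{\F_2}{\sin\phi_1}\right|^2,
\end{align}
whose eigenvalues are
\begin{subequations}\label{eq:two}
\begin{align}
 \gamma_+^2&=\frac{(m_1m_2-m_3M)(m_1+m_3)(m_2+m_3)}{m_3^2M^2},\\
 \gamma_-^2&=\gamma_+^2-\eta_3\frac{(m_1+m_2)[2m_1m_2+(m_1+m_2)m_3]}{m_1m_2M}.
\end{align}
\end{subequations}
For distinguishable particles, the effect therefore occurs exactly when
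\begin{align}\label{eq:criterion}
 (m_1-m_3)(m_2-m_3)>2m_3^2 .
\end{align}
As $m_1\to\infty$, the critical value of $m_2/m_3$ falls to 1. A second tower appears when $\gamma_-^2>0$.

For $m_1=m_2=xm_3$, the exponent $\gamma_+$ belongs to identical fermions and $\gamma_-$ to identical bosons. With $\eta_3=1$ we obtain
\begin{subequations}
\begin{align}
 \gamma_+^2&=\frac{(x+1)^2(x^2-2x-1)}{(2x+1)^2},\\
 \gamma_-^2&=\frac{(x+1)(x^3-x^2-11x-5)}{(2x+1)^2}.
\end{align}
\end{subequations}
These are the exponents of Ref.~\cite{MN}, with zeros at $x=2.41421$ and $4.03404$. The theorem adds that the number of states is finite at and below these ratios. If the resonant pairs are also at an $s$-wave resonance, then $\eta_1=\eta_2=0$ and $\gamma_+=\cos\phi_3/\sin^2\phi_3$ is real for all masses.

\emph{Three resonant pairs.} The antisymmetric matrix $Y$ annihilates $\F_i=\bm e/\sin\phi_i$ for any unit vector $\bm e$. This combination escapes the $s$-wave repulsion entirely. Since the angles add up to $\pi$,
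\begin{align}
 (X\F)_i=\frac{\sin(\phi_j+\phi_l)}{\sin^2\phi_j\sin^2\phi_l}\,\bm e=\frac{\sin\phi_i}{\sin^2\phi_j\sin^2\phi_l}\,\bm e .
\end{align}
With $w_i=\sin^2\phi_i$, the largest eigenvalue of $\Gamma$ thus obeys
\begin{align}\label{eq:three}
 \gamma^2&\geq\frac{w_1^3+w_2^3+w_3^3}{w_1w_2w_3(w_1w_2+w_2w_3+w_3w_1)}\notag\\
 &\geq\frac{9}{(w_1+w_2+w_3)^2}\geq\frac{16}{9}.
\end{align}
The second step uses $\sum_iw_i^3\geq3w_1w_2w_3$ and $3\sum_{i<j}w_iw_j\leq(\sum_iw_i)^2$. The third uses $\sum_iw_i\leq9/4$, which holds for every triangle, with equality only for the equilateral one.

Three resonant pairs therefore show the effect for all masses and all $s$-wave interactions, and any mass imbalance gives $\gamma>4/3$. For $m_1=m_2$, the trial vector lies in the fermionic sector. The critical ratio 2.41421 is thus removed by making the two fermions resonant with each other.

\emph{Anisotropic resonances.} Suppose that every resonant $\E_i$ is spanned by the same unit vector $\bm e$. The attractive term is then multiplied by $\overline{|\bm e^\+\Xi\bm e|^2}=|\bm e\cdot\bm e|^2/2$. A purely chiral resonance gives no tower. A $p_x$ resonance gives $\gamma=2\sqrt2/3$ for three identical fermions. For two fermions resonant with a third particle, it raises the critical ratio to $2+\sqrt6$.

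\subsection{Four-body sector}\label{sec:four}
We now ask whether doubly exponential scaling can survive below the three-body critical mass ratio. Consider two bosonic species with masses $m_\h\geq m_\l$ at an isotropic interspecies $p$-wave resonance, with a generic interspecies $s$-wave interaction. Let $m_d=m_\h+m_\l$, $\mu=m_\h m_\l/m_d$, and $\nu_\h=m_\h m_d/(m_\h+m_d)$. Let $\eta_\h$ be the index $\eta$ of two heavy bosons.

We start from the one-loop equations of Ref.~\cite{MN}, with the two-body couplings replaced by their asymptotic forms. Let $U_\h/s$ and $U_\l/s$ be the atom-dimer couplings and $U_4/s$ the dimer-dimer coupling at $\ell=0$. The equations then read
\begin{align}
 \frac{dU_\h}{dt}&=\frac{\nu_\h}{\pi}\Bigl[\Bigl(U_\h+\frac\pi{m_\l}\Bigr)^2-\pi^2r_\h^2\Bigr],\\
 \frac{dU_4}{dt}&=-U_4+\frac{2\pi}{\mu}+U_\h+U_\l+\frac{m_d}{\pi}U_4^2 ,
\end{align}
where
\begin{align}
 r_\h^2=\frac1{m_\h^2}+\frac2{m_\h m_\l}-\frac1{m_\l^2}+\frac{4\eta_\h}{m_\h\nu_\h},
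\end{align}
and $U_\l$ follows by exchanging h and l. The combination $-\nu_\h^2r_\h^2$ equals $\gamma_-^2$ of Eq.~(\ref{eq:two}).

Below the three-body critical ratio, $r_\h$ and $r_\l$ are real, and $U_\h$ has the fixed points $-\pi/m_\l\mp\pi r_\h$. The upper sign is stable. The lower sign is reached by tuning to a three-body resonance. Either is approached exponentially in $t$. The substitution $U_4=-(\pi/m_d)(\partial_t\ln G-\frac12)$ then gives $\partial_t^2G+\gamma_4^2G=0$ at large $t$, with
\begin{align}\label{eq:four}
 \gamma_4^2=m_d\Bigl(\frac1\mu\mp r_\h\mp r_\l\Bigr)-\frac14
\end{align}
and independent signs. If $\gamma_4^2>0$, the poles of $U_4$ are spaced by $\pi/\gamma_4$ in $t$. As in Refs.~\cite{NMS,MN}, such poles signal a tower of the form (\ref{eq:super}), here made of two heavy and two light bosons. Its members are true bound states if the finitely many trimers are absent.

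This happens in two situations. First, let each species have no interaction with itself, so that $\eta_\h=\eta_\l=0$, and take both stable fixed points. With $x=m_\h/m_\l$,
\begin{align}
 \gamma_4^2=\frac{1+x}{x}\Bigl[1+x&-\sqrt{1+2x-x^2}\notag\\
 &-\sqrt{x^2+2x-1}\Bigr]-\frac14 .
\end{align}
This is positive for $2.4082<x<1+\sqrt2$, just below the onset of the three-body tower. The narrow window resembles that of the four-body Efimov effect in three dimensions~\cite{Castin}.

Second, let $\eta_\h=\eta_\l=1$ and tune the light-light-heavy system to a three-body resonance. Since $r_\l\geq r_\h$, we find $\gamma_4^2\geq m_d/\mu-1/4\geq15/4$ on the whole range $1\leq x<4.03404$, where there is no three-body tower.

\section{Born-Oppenheimer approximation}\label{sec:BO}
For two heavy identical particles and a light one, the Born-Oppenheimer approximation predicts $\ln|E_n|\propto-n^2$~\cite{Efremov,MN}, in conflict with Eq.~(\ref{eq:super}). Reference~\cite{MN} suggested that this spectrum might appear as an intermediate regime. We now derive the crossover to leading order in the mass ratio.

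We take $m_1=m_2\gg m_3$ and keep only the isotropic $p$-wave resonance, so that $\gamma=X\equiv X_{12}\simeq m_1/(2m_3)$. As $c\to1$, we have $\k_1\k_2^T/\rho^2\to-\hat{\bm Q}\hat{\bm Q}^T$ with $\bm Q=\q+\q'$. The type III part of $(D+K)f=0$ becomes
\begin{align}
 \pi p^2s\,\bm f(\q)=\mp X\!\int\!d\q'\,\hat{\bm Q}\hat{\bm Q}^T\bm f(\q'),
\end{align}
with the sign set by the statistics.

Away from the origin, the Fourier transform of $\hat{\bm Q}\hat{\bm Q}^T$ is $-\Xi/(2\pi y^2)$, with $\Xi$ evaluated at $\n=\hat\y$. To relative accuracy $1/s$, we may also replace $s$ by $\ln y$. This gives
\begin{align}
 (-\nabla^2+\kappa^2)\bm f(\y)=\pm\frac{2X}{y^2\ln y}\,\Xi\,\bm f(-\y).
\end{align}
At angular momentum $\ell$, the components of $\bm f$ along and across the axis of the heavy particles obey $(-\partial_s^2+\mathcal U+\kappa^2e^{2s})\bm f=0$, where
\begin{align}\label{eq:U}
 \mathcal U=\begin{pmatrix}\ell^2+1-2X/s&2i\ell\\-2i\ell&\ell^2+1+2X/s\end{pmatrix}
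\end{align}
up to the order of the two components.

The term $-2X/s$ is the Born-Oppenheimer potential. The term $1$ is the diagonal correction, whose analog is also essential in the hyperspherical method~\cite{Gao}. The term $2i\ell$ is the Coriolis coupling between the two orientations of the light particle's orbital. The usual approximation drops both, although they compete with the potential at $s\sim X$.

The lower eigenvalue of $\mathcal U$ is $-\xi^2$, where
\begin{align}\label{eq:xi}
 \frac{4X^2}{s^2}=[\xi^2+(\ell-1)^2][\xi^2+(\ell+1)^2].
\end{align}
Since $\mathcal U$ varies on the scale $s\sim X$, the WKB method is controlled by $1/X$. The term $\kappa^2e^{2s}$ acts as a wall, and distances comparable to the potential range contribute a phase $o(X)$. The levels $s_n=\ln(1/\kappa_n)$ therefore obey $\pi n\simeq\int_0^{s_n}\xi\,ds$.

For $\ell=\pm1$, integration by parts gives
\begin{align}\label{eq:crossover}
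 \frac{\pi n}{X}\simeq\frac{2}{\sqrt{\xi_n^2+4}}+\operatorname{arsinh}\frac2{\xi_n},\quad
 s_n=\frac{2X}{\xi_n\sqrt{\xi_n^2+4}} .
\end{align}
For $n\ll X$ this is the Born-Oppenheimer law $s_n=\pi^2n^2/(8X)$. For $n\gg X$ it is the super Efimov law $s_n=(X/4e)\,e^{\pi n/X}$, with the exponent given by the theorem.

For every other $\ell$, the series terminates after
\begin{align}
 N_\ell\simeq\frac1\pi\int_0^\infty\!s(\xi)\,d\xi=\frac{X}{\operatorname{AGM}(|\ell-1|,|\ell+1|)}
\end{align}
levels, where AGM is the arithmetic-geometric mean. In particular, the $\ell=0$ series, which is infinite in the usual approximation, contains about $m_1/(2m_3)$ levels.

\section{Summary and conclusion}\label{sec:summary}
We have determined when three particles in two dimensions, with short-range pair potentials that do not bind, have infinitely many bound states. Their number always obeys Eq.~(\ref{eq:main}), so that the super Efimov effect is the only possible accumulation in this class. Its exponents follow from the matrix (\ref{eq:Gamma}). This proves the exponents and critical mass ratios of Ref.~\cite{MN} and extends them to three different masses, anisotropic potentials, and simultaneous $s$-wave resonances. With three isotropic resonances, the effect occurs at all masses with $\gamma\geq4/3$. At the level of the renormalization group and the WKB method, we also found the four-body exponent (\ref{eq:four}) and the crossover (\ref{eq:crossover}).

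The theorem fixes $\ln\ln(1/|E_n|)$ up to a bounded term. We have not proved that this term converges to a constant $\theta$, as the renormalization group predicts. Decay into deep dimers and a rigorous treatment of the four-body tower also remain open.

\appendix*
\section{Estimate of the remainder}
Here we prove Eq.~(\ref{eq:estimate}). By Eq.~(\ref{eq:Dinf}), the diagonal error is at most $\omega/4$ when $q_0$ is small. We split $K$ into three blocks according to whether $q$ and $q'$ lie below or above $q_0$. All constants are independent of $\kappa$.

\emph{Both momenta below $q_0$.} The constants in this block are also independent of $q_0$. By self-adjointness it suffices to consider $p'<p$, where $p\leq\rho\leq Cp$ and $k_i,k_j\leq\rho$. We call a kernel negligible if its norm is bounded by
\begin{align}\label{eq:negligible}
 C(ss')^{-1/2}e^{-|s-s'|/2}.
\end{align}
By the Schur test, its quadratic form lies between $\pm C/s$, and hence between $\pm\omega/4$ for small $q_0$.

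Since $q'\leq p'$ and $p-q\leq\kappa\leq p'$, the quantities $\k_i$, $\k_j$, and $\rho$ differ by $O(p')$ from their values in Eq.~(\ref{eq:frozen}). We refer to the substitution of those values as freezing. Table~\ref{tab:channels} and the bounds on the derivatives of $u$ give the following estimates for the factors in Eq.~(\ref{eq:legs}).
\begin{enumerate}
\item For every type, $L_i=O(s^{-1/2})$, and freezing changes it by $O(s^{-1/2}p'/p)$.
\item For types I, II, and V, $L_j=O(s'^{-1/2}p'/p+s'^{1/2}p')$.
\item For type III, $L_j=O(s'^{-1/2})$, and freezing changes it by $O(s'^{-1/2}p'/p)$.
\item For type IV, $L_j=O(p)$, and freezing changes it by $O(p')$.
\end{enumerate}
Now $p'/p=e^{-(s'-s)}$ and $s'p'\leq C(p'/p)^{1/2}$. The kernels with $L_j$ of type I, II, or V are therefore negligible, and so are all changes caused by freezing.

In the frozen kernel, $L_i$ differs from its leading term by $O(s^{1/2}p)$. The factor $L_j$ differs from its leading term by $s'^{-1/2}O(p)$ for type III and is $O(p)$ for type IV. These $O(p)$ factors depend only on $(s,\n)$. The difference between the frozen kernel and $K_0$ is thus a finite sum of terms
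\begin{align}
 \Theta(s'-s)\,\mathcal M(s,\n)\,g(s'),\qquad \|\mathcal M\|\leq Cs^{1/2}e^{-s},
\end{align}
where $\Theta$ is the step function and $g(s')$ is $s'^{-1/2}$ or $1$. The operator $\mathcal M$ acts only on the finite-dimensional types III and IV.

We write $\Theta(s'-s)=1-\Theta(s-s')$. The first term gives an operator of rank at most $\dim Z_1$. The second is supported on $s'<s$, where $s^{1/2}e^{-s}$ is bounded by Eq.~(\ref{eq:negligible}), so that it is negligible. We now fix $q_0$, and then the constant value of $\omega$ for $q\geq q_0$.

\emph{One momentum above $q_0$.} For $q\geq q_0>q'$, the kernel is $\sigma^{-2}[u_i(\k_i)/\rho]L_j$ with $\rho\geq q$. For types I, II, and V it is $O(s'^{1/2}p'/q^2)$. For types III and IV, freezing changes it by $O(p'/q^2)$, and the frozen kernel has rank at most $\dim Z_1$. After multiplication by $\omega^{-1/2}$ on both sides, the remainder has a squared Hilbert-Schmidt norm below
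\begin{align}
 C\int_{q>q_0}\frac{d\q}{q^4}\int_0^\infty\!ds'\,s'^{5/4}e^{-2s'}<\infty .
\end{align}
An operator of Hilbert-Schmidt norm $C$ is the sum of one of norm at most $\epsilon$ and one of rank at most $C^2/\epsilon^2$. Up to bounded rank, this block and its adjoint therefore lie between $\pm\omega/4$.

\emph{Both momenta above $q_0$.} The part with $q>\Lambda$ or $q'>\Lambda$ has norm $O(\Lambda^{-2})$. The rest is Hilbert-Schmidt uniformly in $\kappa$, because $\rho\geq q_0$ in Eq.~(\ref{eq:K}). For large $\Lambda$, this block also lies between $\pm\omega/4$ up to bounded rank.

Adding the diagonal error and the three blocks proves Eq.~(\ref{eq:estimate}).

\end{document}
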